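# Two-sided singular control of Lévy processes: all convex costs, the ergodic Dynkin game, and sharp vanishing-discount rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordecki and Oliú proved that two-barrier reflection is optimal for discounted and ergodic control of a Lévy process, under an integrability condition linking the cost to the uncontrolled process. We remove that condition and allow hard state constraints and every discount rate. The ergodic policy is optimal almost surely and has bounded expected regret. We identify the ergodic problem with an undiscounted Dynkin game and find the second term in the Abelian limit. For strongly convex costs, the barriers are Lipschitz in the discount rate, with sharp constants independent of the process. For smooth strongly convex costs, pathwise optimality holds even when the mean is infinite.

## 1. Problem and results

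Let $X$ be a real Lévy process relative to a filtration satisfying the usual conditions, with $X_0=0$ and $X\not\equiv0$. Fix $q_u,q_d>0$ and put $q=q_u+q_d$. A *control* is a pair $(U,D)$ of adapted, nondecreasing, càdlàg processes with $U_{0-}=D_{0-}=0$. Its state and costs are
$$Z_t=x+X_t+U_t-D_t,\qquad C_T=\int_0^Tc(Z_t)\,dt+q_uU_T+q_dD_T,\qquad C_T^\varepsilon=\int_{[0,T]}e^{-\varepsilon t}\,dC_t .$$
For $\varepsilon>0$ let $G_\varepsilon(x)=\inf \mathbb E C^\varepsilon_\infty$. Our standing assumption is:

**(C)** $c:\mathbb R\to[0,\infty]$ is convex, lower semicontinuous and finite on an interval of positive length, with $c(0)=0$ and $c(x)\to\infty$ as $|x|\to\infty$.

Put $\kappa_\pm=\lim_{r\to\infty}c(\pm r)/r\in(0,\infty]$ and $\bar\varepsilon=\min(\kappa_+/q_d,\ \kappa_-/q_u)$. The letter $K$ denotes finite constants.

A *pair* is $(a,b)$ with $-\infty\le a\le b\le\infty$, $a<\infty$ and $b>-\infty$. *Reflection at* $(a,b)$ is the minimal control keeping the state in $[a,b]$ (see §2). We denote its state by $Y$ or $Y^x$, its cost by $C^*$, and, for finite barriers, its invariant law by $\pi^{a,b}$.

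### 1.1 Previous results

The best result I know for general Lévy processes is due to Mordecki and Oliú [MO]. They assume that $\mathbb E|X_1|<\infty$, that $c$ is finite, and that $c$ is a uniform limit of convex $C^2$ functions $c_\delta$ with
$$\mathbb E\int_0^\infty e^{-\varepsilon t}|c_\delta'(x+X_t)|\,dt<\infty\quad\text{for all }\varepsilon>0,\ x\in\mathbb R .$$
This excludes non-Gaussian stable processes with $c=x^4$, Brownian motion with $c=\cosh x-1$, and all state constraints. They prove the following.

- Reflection is optimal in the discounted problem. The discount must be small unless $c$ grows at least like a power greater than one.
- For $c\in C^2$, $G_\varepsilon'$ is the value of a discounted Dynkin game, and $G_\varepsilon\in C^2$ if $X$ has unbounded variation.
- $\varepsilon G_\varepsilon$ converges locally uniformly to the ergodic value, with no rate. A subsequence of the barriers converges to a pair minimising the expected long-run average cost.

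Their Remark 2 notes that the direct link between ergodic control and Dynkin games, obtained for diffusions in [CCF], does not seem to adapt easily to Lévy processes.

Oliú [O] added uniqueness of the discounted threshold saddle point when $c''$ is bounded away from zero outside each neighbourhood of the origin. Baurdoux and Yamazaki [BY] treat the discounted spectrally negative case. The papers [NY, MMO] treat one-sided discounted control under exponential moments. For Brownian motion, the ergodic game and state constraints go back to Taksar [T]. For pathwise ergodic optimality for diffusions, see [JZ].

### 1.2 New results

**Theorem 1 (optimality).** *Assume (C) and $\mathbb E|X_1|<\infty$. There are pairs $a_\varepsilon\le0\le b_\varepsilon$, $\varepsilon\ge0$, bounded on $[0,\varepsilon_1]$ for each $\varepsilon_1<\bar\varepsilon$, with the following properties.*

*(a) For every $\varepsilon>0$, reflection at $(a_\varepsilon,b_\varepsilon)$ attains $G_\varepsilon(x)$ for all $x$. The barrier $b_\varepsilon$ is finite if $\varepsilon q_d<\kappa_+$, and is necessarily infinite if $\varepsilon q_d>\kappa_+$. The same holds for $a_\varepsilon$ with $q_u,\kappa_-$.*

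*(b) There are constants $G,K$ such that reflection at $(a_0,b_0)$ and every other control satisfy*
$$\mathbb EC_T\ge GT-K,\qquad \mathbb EC^*_T\le GT+K(1+|x|)\qquad(T\ge0),$$
$$\liminf_{T\to\infty}C_T/T\ \ge\ G=\lim_{T\to\infty}C_T^*/T\qquad\text{a.s.}$$

**Theorem 2 (vanishing discount).** *Make the assumptions of Theorem 1.*

*(a) There is a nonconstant convex function $w$ with*
$$\sup_{x\in\mathbb R}\big|G_\varepsilon(x)-G/\varepsilon-w(x)\big|\to0\qquad(\varepsilon\downarrow0).$$
*For small $\varepsilon$, the function $G_\varepsilon-w$ is $K\varepsilon$-Lipschitz.*

*(b) Suppose $c$ is strictly convex on its domain, or $X$ has unbounded variation. Then the pair in Theorem 1(a) is unique, and $(a_\varepsilon,b_\varepsilon)\to(a_0,b_0)$ as $\varepsilon\downarrow0$.*

*(c) Suppose $c(x)-mx^2/2$ is convex for some $m>0$. Then the error in (a) is $O(\varepsilon)$, and for all $0\le\eta\le\varepsilon$,*
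$$a_\varepsilon-a_\eta,\quad b_\varepsilon-b_\eta\ \in\ \Big[-\frac{q_u}{m}(\varepsilon-\eta),\ \frac{q_d}{m}(\varepsilon-\eta)\Big].$$
*Neither constant can be improved.*

The next two theorems need no moment assumption. The barrier equations are
$$\mathbb E\int_0^\infty e^{-\varepsilon t}c'(Y^a_t)\,dt=-q_u,\qquad \mathbb E\int_0^\infty e^{-\varepsilon t}c'(Y^b_t)\,dt=q_d\qquad(\varepsilon>0),\tag{1}$$
$$\pi^{a,b}(c')=0,\qquad \mathbb E\int_0^\infty\big[c'(Y^b_t)-c'(Y^a_t)\big]dt=q\qquad(\varepsilon=0).\tag{2}$$
For stopping times $\tau,\sigma$, define the game payoff
$$R_x(\tau,\sigma)=\int_0^{\tau\wedge\sigma}e^{-\varepsilon t}c'(x+X_t)\,dt-q_ue^{-\varepsilon\tau}1_{\{\tau<\sigma\}}+q_de^{-\varepsilon\sigma}1_{\{\sigma\le\tau,\ \sigma<\infty\}} .$$
Let $\tau_a=\inf\{t\ge0:x+X_t\le a\}$ and $\sigma_b=\inf\{t\ge0:x+X_t\ge b\}$.

**Theorem 3 (barrier equations and the game).** *Let $c\in C^1(\mathbb R)$ satisfy (C), and let $0\le\varepsilon<\bar\varepsilon$.*

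*(a) The barrier equations have a solution $-\infty<a<b<\infty$.*

*(b) There is a continuous nondecreasing function $V_\varepsilon$ such that, for every such solution and all stopping times,*
$$\mathbb ER_x(\tau,\sigma_b)\le V_\varepsilon(x)\le\mathbb ER_x(\tau_a,\sigma).$$
*Both expectations are well defined in $[-\infty,\infty]$.*

*(c) If $\mathbb E|X_1|<\infty$, every such solution is optimal in the sense of Theorem 1. Moreover $V_\varepsilon=G_\varepsilon'$ for $\varepsilon>0$, and $V_0=w'$. Under the hypothesis of Theorem 2(b), the solution is unique.*

*(d) If $c\in C^2$, then $V_\varepsilon$ is Lipschitz. It is $C^1$ if $0$ is regular for both $(0,\infty)$ and $(-\infty,0)$. When $c''>0$, this condition is also necessary.*

Let $\ell(z)=q_dz^++q_uz^-$ be the cost of moving the state from $z$ to $0$.

**Theorem 4 (pathwise optimality without moments).** *Let $c\in C^2(\mathbb R)$ satisfy (C) and $c''\ge m>0$, and let $(a,b)$ solve (2). Every control with the same starting point as $Y$ satisfies*
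$$\inf_{T\ge0}\Big\{C_T+\ell(Z_T)-C_T^*-\ell(Y_T)-\frac m4\int_0^T(Z_t-Y_t)^2dt\Big\}>-\infty\qquad\text{a.s.}$$

Thus, once the cost of returning to $0$ is counted, no control ever gains more than a finite random amount over reflection. This applies, for example, to the Cauchy process.

The two main hypotheses of Theorem 1 cannot be removed.

**Proposition 5.** *(a) If (C) holds and $\mathbb E|X_1|=\infty$, then $\mathbb EC_T=\infty$ for every control and every $T>0$.*

*(b) Let $c\ge0$ be continuous with $\liminf_{|x|\to\infty}c(x)/|x|>0$, and fix $\varepsilon>0$. Suppose that for all $q_u,q_d>0$ and all finite-mean $X$, some pair is optimal for all $x$. Then $c$ is convex.*

**Method and credit.** We solve the barrier equations first, and derive both the game and optimality from one martingale. Equation (1) is a two-sided analogue of the barrier condition of Noba and Yamazaki [NY]. Verification by integration by parts follows the first-order method used by Bank and Riedel [BR]. The link between bounded-variation control and games is classical [T, KW]. The barrier bound in Lemma 7 and the use of regularity in Theorem 3(d) adapt arguments of [MO].

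## 2. Reflection

For $a<b$ there is a unique control such that $Y\in[a,b]$, $dU$ is carried by $\{t:Y_t=a\}$, and $dD$ is carried by $\{t:Y_t=b\}$ [KLRS]. Uniqueness gives the flow property, so $Y$ is Markov. The processes $U,D$ are the positive and negative variations of $Y-x-X$, including the jump at time $0$.

For $a=b$ put $Y\equiv a$ and define $U,D$ as these variations. This is a control only when $X$ has bounded variation.

Let $O_t=\sup_{s\le t}X_s-\inf_{s\le t}X_s$ and $\theta_r=\inf\{t:O_t>r\}$ for $r>0$. Then $\theta_r>0$, and $\theta_r\uparrow\infty$ as $r\uparrow\infty$. Since $X\not\equiv0$, $\mathbb E\theta_r<\infty$. The following facts are standard in substance [KLRS, AAGP].

**Lemma 6.**

1. *If $x\le x'+\delta$, $a\le a'+\delta$ and $b\le b'+\delta$, with $\delta\ge0$, the corresponding reflected processes satisfy $Y\le Y'+\delta$.*
2. *$|Y_t-Y_s|\le O_t$ for $0\le s\le t$.*
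3. *$Y_t\ge x+X_t$ for $t<\sigma_b$, and $Y_{\sigma_b}=b$ if $\sigma_b<\infty$. Symmetrically, $Y_t\le x+X_t$ for $t<\tau_a$, and $Y_{\tau_a}=a$ if $\tau_a<\infty$.*
4. *If $b-a\le r$, all the $Y^x_t$ coincide for $t>\theta_r$. There is an invariant law, and for bounded measurable $f$,*
$$|\mathbb Ef(Y_t^x)-\pi^{a,b}(f)|\le \operatorname{osc}_{[a,b]}(f)\;\mathbb P(\theta_r\ge t).\tag{3}$$
5. *If $\mathbb E|X_1|<\infty$ and reflection is a control, the increase of $U+D$ on $(0,1]$ is bounded, for all $x$, by one integrable function $B$ of $(X_t)_{t\le1}$.*

*Proof.* 1. This is immediate if either interval is a point. Otherwise let $\xi=Y-Y'-\delta$, which has finite variation and $\xi_{0-}\le0$. When $\xi_t>0$ we have $Y_t>a$ and $Y'_t<b'$, so $dU=dD'=0$ there. Hence $(\xi_T^+)^2\le2\int_{[0,T]}\xi_t^+d\xi_t\le0$.

2. Restart at time $s$, and use part 1 to compare with reflection at $(Y_s,\infty)$ and at $(-\infty,Y_s)$.

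3. Comparison with reflection at $(-\infty,b)$ gives $Y_t\ge x+X_t-\sup_{s\le t}(x+X_s-b)^+$.

4. All the $Y^x$ lie between $Y^a$ and $Y^b$. If $Y^a_t<Y^b_t$, this holds throughout $[0,t]$. Then $Y^a$ has never been pushed down and $Y^b$ has never been pushed up. So every increment of $X$ in $[0,t]$ has absolute value at most $b-a$, and $O_t\le r$. This coupling makes the laws of $Y_t$ Cauchy in total variation and gives (3).

5. If $a=b$, take the variation of $X$. Otherwise fix $0<r<b-a$. Cut time at $0=T_0<T_1<\cdots$, where $T_{k+1}-T_k$ is $\theta_r\wedge1$ computed from the increments after $T_k$. By part 2, $Y$ meets at most one barrier during $[T_k,T_{k+1})$. So $U+D$ increases by at most $2r+|\Delta X_{T_{k+1}}|$ on $(T_k,T_{k+1}]$. The sum of these bounds over $T_k<1$ is integrable by Wald's identity, since $\mathbb EO_1<\infty$. ∎

Parts 1 and 2 also give a continuity property. Suppose $x_n\to x$ and pairs $a_n\le0\le b_n$ converge in the extended reals. Then
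$$Y^n\to Y\ \text{ locally uniformly in time},\qquad |Y^n_t|\le|x_n|+O_t.\tag{4}$$
Indeed, a barrier beyond $|x_n|+O_T$ plays no role on $[0,T]$.

## 3. Calibrations and the game

In this section $c\in C^1(\mathbb R)$ is convex, and no moments are assumed.

An **$\varepsilon$-calibration** is a triple $(a,b,V)$, with $a<b$, such that:

- $c'$ is bounded on $[a,b]$;
- $V:\mathbb R\to[-q_u,q_d]$ is continuous and nondecreasing, with $V=-q_u$ on $(-\infty,a]$ and $V=q_d$ on $[b,\infty)$;
- for every starting point and every $\eta\ge0$, the following process is a martingale:
$$M^\eta_t=e^{-\eta t}V(Y_t)+\int_0^te^{-\eta s}\big(c'-(\varepsilon-\eta)V\big)(Y_s)\,ds .$$

It suffices to check one $\eta$, since $dM^\eta_t=e^{-\eta t}dM^0_t$. For finite barriers, the martingale $M^\varepsilon$ and Lemma 6(4) give
$$V(y)-V(x)=\mathbb E\int_0^{\theta_{b-a}}e^{-\varepsilon t}\big[c'(Y^y_t)-c'(Y^x_t)\big]dt.\tag{5}$$

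**A finite pair $a<b$ belongs to a calibration exactly when it solves the barrier equations.** For $\varepsilon>0$, the martingale condition is equivalent to $V(x)=\mathbb E\int_0^\infty e^{-\varepsilon t}c'(Y_t^x)dt$. This function is continuous and nondecreasing by Lemma 6(1), and is constant on each side of $[a,b]$. The claim follows.

For $\varepsilon=0$, a calibration makes $\mathbb E\int_0^Tc'(Y_t)dt$ bounded in $T$. Hence $\pi^{a,b}(c')=0$, and (5) gives the rest of (2). Conversely, assume (2). By (3), $W(x)=\int_0^\infty\mathbb Ec'(Y_t^x)dt$ converges uniformly. By the Markov property, $V=W-W(a)-q_u$ gives a calibration.

**Lemma 7.** *Under (C), for every $\varepsilon\ge0$ there is an $\varepsilon$-calibration with $a\le0\le b$. If $0<\varepsilon_1<\kappa_+/q_d$, these calibrations satisfy $b\le L$ for all $\varepsilon\le\varepsilon_1$, for some finite $L$. The same $L$ serves for every larger $C^1$ cost satisfying (C). The symmetric statement holds for $a$.*

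*Proof.* **Step 1: a fixed point.** Let $\varepsilon>0$. For $(a,b)\in[-j,0]\times[0,j]$ put $v(x)=\mathbb E\int_0^\infty e^{-\varepsilon t}c'(Y^x_t)dt$. This is continuous in $(a,b,x)$ and nondecreasing in $x$. Compose the map
$$(a,b)\mapsto\big(a-q_u-v(a),\ b+q_d-v(b)\big)$$
with projection onto the rectangle. Brouwer's theorem gives a fixed point $(a_j,b_j)$, with associated function $v_j$.

If $b_j=0$, then $v_j\le0$, which contradicts the fixed-point equation. Hence $v_j(b_j)\le q_d$, with equality unless $b_j=j$. Similarly $v_j(a_j)\ge-q_u$, with equality unless $a_j=-j$. Therefore $-q_u\le v_j\le q_d$ everywhere.

**Step 2: the bound.** Suppose $b_j\ge2r$. Starting from $b_j$, the process $Y$ stays at or above $r$ before $\theta_r$, and there $c'\ge c(r)/r$. Optional stopping gives
$$q_d\ge v_j(b_j)\ge\frac{c(r)}r\,\mathbb E\int_0^{\theta_r}e^{-\varepsilon t}dt-q_u\mathbb Ee^{-\varepsilon\theta_r}.$$
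Equivalently,
$$\Psi(r,\varepsilon):=\Big(\frac{c(r)}r+\varepsilon q_u\Big)\mathbb E\int_0^{\theta_r}e^{-\varepsilon t}dt\le q .$$
The function $\Psi$ is continuous in $\varepsilon\in[0,\varepsilon_1]$. As $r\uparrow\infty$, it increases to $\kappa_+/\varepsilon+q_u>q$, read as $\infty$ at $\varepsilon=0$. By compactness, one $r$ makes $\Psi>q$ on all of $[0,\varepsilon_1]$. Take $L=2r$. Enlarging $c$ only enlarges $\Psi$.

**Step 3: $j\to\infty$.** Either the $b_j$ are bounded, or $c'\le\kappa_+\le\varepsilon q_d$. The same alternative holds on the left. So $c'$ is bounded on $\bigcup_j[a_j,b_j]$.

Pass to a subsequence with $(a_j,b_j)\to(a,b)$. By (4),
$$v_j(x_j)\to V(x):=\mathbb E\int_0^\infty e^{-\varepsilon t}c'(Y^x_t)\,dt\qquad\text{whenever }x_j\to x .$$
If $b<\infty$, then eventually $b_j<j$, so $V(b)=q_d$. Likewise $V(a)=-q_u$ if $a>-\infty$. In particular $a<b$, and $(a,b,V)$ is a calibration.

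**Step 4: $\varepsilon=0$.** As $\varepsilon\downarrow0$ the barriers stay bounded. By (5) and Lemma 6(1), the functions $V$ are equicontinuous. Along a subsequence the barriers converge and $V$ converges uniformly. The martingale property of $M^0$ passes to the limit by (4) and bounded convergence. Again $V(a)\ne V(b)$ forces $a<b$. ∎

This proves Theorem 3(a).

**Lemma 8.** *Let $(a,b,V)$ be an $\varepsilon$-calibration and $(\tilde a,\tilde b,\tilde V)$ an $\eta$-calibration, with $0\le\eta\le\varepsilon$ and all barriers in $[-L,L]$. Then*
$$\|V-\tilde V\|_\infty\le(\varepsilon-\eta)\,q\,\mathbb E\theta_{2L}.$$
*If $c(x)-mx^2/2$ is convex, with $m>0$, then*
$$\tilde V\big(x-(\varepsilon-\eta)q_d/m\big)\le V(x)\le\tilde V\big(x+(\varepsilon-\eta)q_u/m\big).$$

*Proof.* Fix $\delta\ge0$. Start $Y$ from $x$ and $\tilde Y$ from $x+\delta$. Let $\rho\le\theta_{2L}$ be the first time that $x+X\le a$ or $x+\delta+X\ge\tilde b$.

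By Lemma 6(3), $Y_t+\delta\le\tilde Y_t$ for $t<\rho$. At time $\rho$, either $Y_\rho=a$ or $\tilde Y_\rho=\tilde b$, so $V(Y_\rho)\le\tilde V(\tilde Y_\rho)$. Stopping both martingales $M^\eta$ at $\rho$ gives
$$V(x)-\tilde V(x+\delta)\le\mathbb E\int_0^\rho e^{-\eta t}\big[c'(Y_t)-c'(Y_t+\delta)+(\varepsilon-\eta)q_u\big]dt .$$
Take $\delta=0$ for the first upper bound, and $\delta=(\varepsilon-\eta)q_u/m$ for the second. The lower bounds follow by the symmetry $x\mapsto-x$. ∎

Taking $\eta=\varepsilon$ shows that all $\varepsilon$-calibrations with finite barriers share one function, which we call $V_\varepsilon$.

**Proof of Theorem 3(b).** For $r>|b|$, the time spent by $x+X$ in $[-r,b]$ before $\sigma_b$ has finite mean. If $X$ is nonincreasing, this time is at most a copy of $\theta_{b+r}$. Otherwise $p=\mathbb P(X_{t_0}>b+r)>0$ for some $t_0$, and the strong Markov property bounds the mean by $t_0/p$. Since $c'\le0$ on $(-\infty,0]$, it follows that
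$$\mathbb E\int_0^{\sigma_b}c'(x+X_t)^+dt<\infty .$$

Let $\rho=\tau\wedge\sigma_b$. Optional stopping and Lemma 6(3) give
$$V_\varepsilon(x)\ge\mathbb E\Big[\int_0^{\rho\wedge T}e^{-\varepsilon t}c'(x+X_t)\,dt+e^{-\varepsilon(\rho\wedge T)}V_\varepsilon(Y_{\rho\wedge T})\Big].$$
We have $V_\varepsilon(Y_{\sigma_b})=q_d$ and $V_\varepsilon\ge-q_u$. Let $T\to\infty$, treating the positive and negative parts of the integral separately. This proves the first inequality if $\varepsilon>0$ or $\rho<\infty$ a.s.

In the remaining case, choose $r$ with $c'(-r)<0$. On $\{\rho=\infty\}$ the process spends infinite time below $-r$, so $\mathbb ER_x(\tau,\sigma_b)=-\infty$. The second inequality is symmetric. ∎

**Proof of Theorem 3(d).** The Lipschitz bound follows from (5) and Lemma 6(1). For $a\le x<y\le b$, put
$$T^-=\inf\{t:x+X_t<a\text{ or }y+X_t>b\},\qquad T^+=\inf\{t:y+X_t\le a\text{ or }x+X_t\ge b\}.$$
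Then $T^-\le T^+\le\theta_{2(b-a)}$. Neither $Y^x$ nor $Y^y$ is pushed before $T^-$. By Lemma 6(3), they coincide from $T^+$ on. So (5) gives
$$0\le\frac{V_\varepsilon(y)-V_\varepsilon(x)}{y-x}-\mathbb E\int_0^{T^-}e^{-\varepsilon t}\,\frac{c'(y+X_t)-c'(x+X_t)}{y-x}\,dt\le K\,\mathbb E(T^+-T^-).\tag{6}$$

Let $x,y\to z\in[a,b]$, and put $T_z=\inf\{t\ge0:z+X_t\notin(a,b)\}$. Quasi-left-continuity gives $\liminf T^-\ge T_z$ a.s. Also $\limsup T^+$ is at most the exit time of $z+X$ from $[a,b]$. Under regularity for both half-lines, that exit time equals $T_z$ a.s.

The difference quotient therefore tends to $\mathbb E\int_0^{T_z}e^{-\varepsilon t}c''(z+X_t)dt$. Since $x$ and $y$ vary jointly, $V_\varepsilon$ is $C^1$ on $[a,b]$. Its derivative vanishes at $a$ and $b$, so it is $C^1$ on $\mathbb R$.

Conversely, suppose $c''>0$ and $0$ is irregular for $(0,\infty)$. For $y=b$ and $x\ge(a+b)/2$, the time $T^-$ is bounded below by one a.s. positive random variable. By (6), the left difference quotients at $b$ stay away from zero, while the right ones vanish. The other half-line is symmetric. ∎

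## 4. Verification

**Lemma 9.** *Let $c\ge0$ be convex and $C^1$; (C) is not needed. Let $(a,b,V)$ be an $\varepsilon$-calibration and put $h(x)=\int_0^xV$. Start $Y$ from $x$, take any control from $y$, and put $\xi=Z-Y$ and $N_T=\int_{(0,T]}\xi_{t-}dM^\varepsilon_t$. Then*
$$\begin{aligned}&C^\varepsilon_T+e^{-\varepsilon T}h(Z_T)-C^{*\varepsilon}_T-e^{-\varepsilon T}h(Y_T)\\&\qquad\ge V(x)(y-x)+N_T+\int_0^Te^{-\varepsilon t}\big[c(Z_t)-c(Y_t)-c'(Y_t)\xi_t\big]dt .\end{aligned}\tag{7}$$

*Proof.* Put $P_t=e^{-\varepsilon t}V(Y_t)$. The process $\xi$ has finite variation, with $\xi_{0-}=y-x$, and $P_0=V(x)$. Integration by parts gives
$$P_T\xi_T=V(x)(y-x)+N_T-\int_0^Te^{-\varepsilon t}c'(Y_t)\xi_t\,dt+\int_{[0,T]}P_t\,d\xi_t .$$
Let $(U^*,D^*)$ be the reflecting control. We have $V(Y)=-q_u$ on the set carrying $dU^*$, $V(Y)=q_d$ on the set carrying $dD^*$, and $-q_u\le V\le q_d$ everywhere. Hence
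$$\int_{[0,T]} P\,d\xi\ge\int_{[0,T]} e^{-\varepsilon t}\big(q_u\,dU^*+q_d\,dD^*-q_u\,dU-q_d\,dD\big).$$
Finally, $e^{-\varepsilon T}(h(Z_T)-h(Y_T))\ge P_T\xi_T$ by convexity. Combining these relations gives (7). ∎

**Proof of Theorem 4.** Let $M=M^0$. By Theorem 3(d) and Lemma 6(2),
$$|M_t-M_0|\le K\min(O_t,b-a)+Kt .$$
For $t\le1$ we have $\mathbb E\min(O_t,b-a)^2\le Kt$. Indeed, a jump of absolute size above $1$ occurs with probability at most $Kt$, and Doob's inequality handles the remaining part of $X$.

By the Markov property, $\mathbb E[(M_{s+t}-M_s)^2\mid\mathcal F_s]\le Kt$ for $t\le1$. Thus $Kt-\langle M\rangle_t$ is a predictable submartingale of finite variation, and is therefore nondecreasing. Consequently $\langle N\rangle_T\le KQ_T$, where $Q_T=\int_0^T\xi_t^2dt$.

A locally square-integrable martingale converges on $\{\langle N\rangle_\infty<\infty\}$ and is $o(\langle N\rangle_T)$ on the complement. So $\inf_T(N_T+mQ_T/4)>-\infty$ a.s. For $y=x$, the right side of (7) is at least $N_T+mQ_T/2$. Since $h-\ell$ is bounded, the theorem follows. ∎

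## 5. General convex costs

In §§5–7 we assume $\mathbb E|X_1|<\infty$ and write $\mu=\mathbb EX_1$.

An **$\varepsilon$-solution** is a quadruple $(h,\lambda,a,b)$ with the following properties. The function $h$ is convex, with $h(0)=0$ and slopes in $[-q_u,q_d]$. For all $x$, all $T\ge0$, and every control with $\mathbb EC_T<\infty$,
$$\mathbb E\big[C^\varepsilon_T+e^{-\varepsilon T}h(Z_T)\big]\ge h(x)+\lambda\int_0^Te^{-\varepsilon t}dt.\tag{8}$$
Finally, reflection at $(a,b)$ has $\mathbb EC_T^*<\infty$ and gives equality in (8).

The slope bounds imply, for every control,
$$q_uU_T+q_dD_T+h(Z_T)\ge h(x+X_T).\tag{9}$$

**Lemma 10.** *In the setting of Lemma 9, $(h,\lambda,a,b)$ is an $\varepsilon$-solution for some $\lambda$.*

*Proof.* Reflection has $\mathbb EC_T^*<\infty$ by Lemma 6(2) and (5), since $c$ is Lipschitz on $[a,b]$. If the competing control has $\mathbb EC_T<\infty$, then $\xi$ has integrable variation on $[0,T]$. As $M^\varepsilon$ is bounded on $[0,T]$, integration by parts shows that $\sup_{t\le T}|N_t|$ is integrable. So $\mathbb EN_T=0$.

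Let $F_T(x)$ be the left side of (8) for reflection. By (7) with $y=x$, it is the minimum over all controls. Applying (7) to reflection from $y$ gives
$$F_T(y)-F_T(x)\ge V(x)(y-x)\qquad\text{for all }x,y .$$
Since $V$ is continuous, $F_T=h+k(T)$ for a locally bounded function $k$. The Markov property gives $k(T+S)=k(T)+e^{-\varepsilon T}k(S)$. Therefore $k(T)=\lambda\int_0^Te^{-\varepsilon t}dt$ for some $\lambda$. ∎

**Lemma 11 (stability).** *Let $c_n\uparrow c$, all satisfying (C), and let $\varepsilon_n\to\varepsilon$. Let $(h_n,\lambda_n,a_n,b_n)$ be $\varepsilon_n$-solutions for $c_n$, with $a_n\le0\le b_n$. Then a subsequence converges, with $h_n$ converging locally uniformly and the barriers converging in the extended reals. Every such limit is an $\varepsilon$-solution for $c$.*

*Proof.* Take $x=0$ and $T=1$. Apply (8) to reflection in a fixed nondegenerate compact interval on which $c$ is finite. This bounds $\lambda_n$ above. Equality in (8), together with (9), bounds $\lambda_n$ below. The $h_n$ are uniformly Lipschitz, so convergent subsequences exist.

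Inequality (8) passes to the limit, because $c_n\le c$ and $|h_n(z)|\le q|z|$.

For equality, use (4). Positive and negative variations are lower semicontinuous under pointwise convergence. Also $\liminf c_n(Y^n_t)\ge\sup_kc_k(Y_t)=c(Y_t)$. Hence $\liminf C^{*n}_t\ge C_t^*$ for every $t$. Now
$$C_T^\varepsilon=e^{-\varepsilon T}C_T+\varepsilon\int_0^Te^{-\varepsilon t}C_t\,dt .$$
Fatou's lemma for the costs and dominated convergence for $h_n(Y^n_T)$ give "$\le$" in (8) for the limiting reflection. In particular its variations are finite, so it is a control even if $a=b$. ∎

**Lemma 12.** *Let $(h,\lambda,a,b)$ be an $\varepsilon$-solution for a cost satisfying (C). If $\varepsilon=0$, assume that $a,b$ are finite.*

1. *If $\varepsilon>0$, then $G_\varepsilon=h+\lambda/\varepsilon$ and $(a,b)$ is optimal for all $x$. Conversely, every pair optimal for all $x$ gives equality in (8).*
2. *The function $h$ has slope $-q_u$ to the left of $a$ and slope $q_d$ to the right of $b$. On $[a,b]$ we have $c\le\lambda+\varepsilon h+q|\mu|$. If $X$ has unbounded variation, $h$ is differentiable.*
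3. *Suppose $c$ is strictly convex on its domain, or $X$ has unbounded variation. Then $(-\infty,a)$ and $(b,\infty)$ are the maximal open half-lines on which $h$ has slopes $-q_u$ and $q_d$. In particular, $h$ determines the pair.*

*Proof.* 1. By (C), $|z|\le K(1+c(z))$. A control of finite discounted cost therefore has $\liminf_Te^{-\varepsilon T}\mathbb E|Z_T|=0$. For reflection, $\mathbb E|Y_T|=O(1+T)$. Let $T\to\infty$ in (8). The converse follows from the Markov property.

2. The slopes follow from equality in (8) at $T=0$. For $x\in[a,b]$, let $2k$ be the jump of $h'$ at $x$. Convexity gives
$$\mathbb Eh(x+X_T)\ge h(x)-q|\mu|T+k\,\mathbb E|X_T| .$$
Insert this and (9) into the equality in (8), divide by $T$, and let $T\downarrow0$. By Fatou's lemma and lower semicontinuity,
$$c(x)+k\limsup_{T\downarrow0}\mathbb E|X_T|/T\le\lambda+\varepsilon h(x)+q|\mu| .$$
If $k>0$, then $\mathbb E|X_T|=O(T)$. The dyadic variation sums of $X$ on $[0,1]$ then have bounded means, so $X$ has bounded variation.

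3. By parts 1 and 2, $h$ is bounded below. So the maximal half-line of slope $-q_u$ is $(-\infty,\alpha)$ with $a\le\alpha\le b$ and $\alpha<\infty$. Suppose $a<\alpha$, and choose $\delta>0$ with $a<\alpha-2\delta$.

Let $Y^1,Y^2$ be the reflections from $\alpha-\delta$ and $\alpha$. Apply (8) to the average of these two controls, started at $\alpha-\delta/2$. Since $h$ is affine on $[\alpha-\delta,\alpha]$,
$$\mathbb E\Big[\int_0^Te^{-\varepsilon t}\Gamma_c(Y^1_t,Y^2_t)\,dt+e^{-\varepsilon T}\Gamma_h(Y^1_T,Y^2_T)\Big]\le0,$$
where $\Gamma_f(y,z)=\frac{f(y)+f(z)}2-f\big(\frac{y+z}2\big)\ge0$. If $c$ is strictly convex this is impossible, because $Y_t^1\ne Y_t^2$ for small $t$.

If $X$ has unbounded variation, differentiability of $h$ gives $\alpha<b$, so we may also require $\alpha+\delta<b$. By Rogozin's theorem [K, Thm. 6.5], $0$ is regular for both half-lines. Hence for some rational $T$ the event $\{\sup_{t\le T}|X_t|<\delta,\ X_T>0\}$ has positive probability. On this event $Y^1_T<\alpha<Y^2_T$, so $\Gamma_h(Y^1_T,Y^2_T)>0$ by maximality of $\alpha$. This is again a contradiction.

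The argument for $b$ is symmetric. ∎

## 6. Proof of Theorem 1

Let $c_n(x)=\min_y\{c(y)+n(x-y)^2/2\}$ be the Moreau envelopes of $c$. They are $C^1$, satisfy (C), increase to $c$, and have the same $\kappa_\pm$ as $c$.

Lemmas 7 and 10 give $\varepsilon$-solutions $(h^n_\varepsilon,\lambda^n_\varepsilon,a^n_\varepsilon,b^n_\varepsilon)$ for $c_n$. Since $c_n\ge c_1$, the barrier bounds are uniform in $n$. By Lemma 11, a subsequential limit $(h_\varepsilon,\lambda_\varepsilon,a_\varepsilon,b_\varepsilon)$ is an $\varepsilon$-solution for $c$, with the same bounds. For $\varepsilon>0$, Lemma 12(1) identifies $h_\varepsilon=G_\varepsilon-G_\varepsilon(0)$, so $h_\varepsilon^n\to h_\varepsilon$ along the full sequence.

**Part (a).** Optimality is Lemma 12(1). Using the same control from two starting points shows that the slopes of $G_\varepsilon$ are at most $\kappa_+/\varepsilon$. If $\varepsilon q_d>\kappa_+$, Lemma 12(2) therefore rules out a finite upper barrier. The lower barrier is symmetric.

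**Part (b), expected costs.** Put $h=h_0$ and $G=\lambda_0$. Equality in (8) gives
$$\mathbb EC_T^*=GT+h(x)-\mathbb Eh(Y_T).$$
This proves the upper bound, and shows $G\ge0$.

Choose $A>0$ with $q(1+|z|)\le A(1+c(z))$ for all $z$. We have $d(e^{t/A}C_t)\ge A^{-1}e^{t/A}(C_t+Ac(Z_t))\,dt$. So every continuous $f$ with $f(z)\le q(1+|z|)$ satisfies, pathwise,
$$C_T\ge\int_0^TA^{-1}e^{-(T-t)/A}\big(C_t+f(Z_t)-A\big)\,dt.\tag{10}$$
Take $f=h$, which is bounded below, and use (8). This gives $\mathbb EC_T\ge G(T-A)-K$.

**The almost sure lower bound.** Fix $n$. Let $\hat c$ equal $c_n$ on $[a_0^n,b_0^n]$ and continue along the tangent lines outside. Then $\hat c$ is convex, $C^1$ and Lipschitz, and $0\le\hat c\le c$. The calibration for $c_n$ is also a calibration for $\hat c$, with the same reflection cost. So (8) holds for $\hat c$, $h_0^n$, $\lambda_0^n$ and the null control.

Convolve that inequality in $x$ with a smooth probability density supported in $[-\delta,\delta]$, where $\delta\le1$. Let $f$ be the mollification of $h_0^n$. Then $-q_u\le f'\le q_d$ and $f''$ is bounded. Dividing by $T$ and letting $T\downarrow0$ gives
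$$\mathcal Lf+c\ge\lambda':=\lambda_0^n-\delta\operatorname{Lip}(\hat c),$$
where $\mathcal L$ is the generator of $X$. For any control, Itô's formula now yields
$$C_T+f(Z_T)\ge f(x)+\lambda'T+H_T,$$
$$H_T=\int_0^Tf'(Z_{t-})\,dX^c_t+\int_0^T\!\!\int\big[f(Z_{t-}+z)-f(Z_{t-})\big]\,\tilde{\mathcal N}(dt,dz).$$
Here $X^c$ is the Brownian part of $X$ and $\tilde{\mathcal N}$ is its compensated jump measure. Write $\Pi$ for the Lévy measure.

The Brownian term and the jumps with $|z|\le r$ form a martingale with bracket $O(T)$, which is $o(T)$ a.s. By the strong law, the remaining part contributes at most $2q\int_{|z|>r}|z|\,\Pi(dz)$ to $\limsup|H_T|/T$. Letting $r\to\infty$ gives $H_T/T\to0$ a.s.

By (10), $\liminf C_T/T\ge\lambda'$ a.s. Let $\delta\downarrow0$, and then let $n\to\infty$ along the chosen subsequence.

**The almost sure limit for reflection.** By equality in (8), the variables
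$$\zeta_k=C^*_k-C^*_{k-1}+h(Y_k)-h(Y_{k-1})-G$$
are martingale differences. By Lemmas 6(5) and 12(2), $|\zeta_k|\le W_k:=K+qB_k$. Here the $B_k$ are i.i.d. copies of $B$, and $B_k$ is independent of $\mathcal F_{k-1}$.

The conditionally centred variables $\zeta_k1_{\{W_k\le r\}}$ are bounded martingale differences, so their averages tend to $0$. The averages of the remainders have limit superior at most $2\mathbb E[W_1;W_1>r]$ in absolute value. Letting $r\to\infty$ gives $C_k^*/k\to G$ a.s. Monotonicity of $C^*$ extends this to real $T$. ∎

## 7. Proofs of Theorem 2 and Theorem 3(c)

Fix $0<\varepsilon_1<\bar\varepsilon$, and let $L$ bound all the barriers of §6 for $\varepsilon\le\varepsilon_1$. Keep the notation $h=h_0$.

**Theorem 2(a).** By Lemma 8, $h^n_\varepsilon-h^n_0$ is Lipschitz with constant $\varepsilon q\,\mathbb E\theta_{2L}$. Letting $n\to\infty$, the same holds for $h_\varepsilon-h$.

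Let $S$ be the set of pairs $p\in[-L,0]\times[0,L]$ for which $(h,G,p)$ is a $0$-solution. It is nonempty, and compact by Lemma 11. By Lemma 6(1), $p\mapsto\pi^p(h)$ is $q$-Lipschitz in the maximum norm. Define
$$s^*=\max_{p\in S}\pi^p(h),\qquad w=h-s^* .$$

Multiply the undiscounted inequality (8) by $\varepsilon e^{-\varepsilon T}$ and integrate over $T$. For reflection at any pair $p$ of finite cost in the rectangle,
$$\mathbb EC_\infty^{*\varepsilon}\ge G/\varepsilon+h(x)-\varepsilon\int_0^\infty e^{-\varepsilon T}\mathbb Eh(Y_T)\,dT,$$
with equality if $p\in S$. By (3), the subtracted term is $\pi^p(h)+O(\varepsilon)$, uniformly in $x$ and $p$. Apply this to $p_\varepsilon=(a_\varepsilon,b_\varepsilon)$ and to a maximiser in $S$. We obtain
$$-q\operatorname{dist}(p_\varepsilon,S)-K\varepsilon\ \le\ G_\varepsilon(x)-G/\varepsilon-w(x)\ \le\ K\varepsilon.\tag{11}$$

In particular $\lambda_\varepsilon=\varepsilon G_\varepsilon(0)\to G$. Since also $h_\varepsilon\to h$, Lemma 11 puts every limit point of $p_\varepsilon$ in $S$. So $\operatorname{dist}(p_\varepsilon,S)\to0$, and (11) proves (a).

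**Theorem 2(b).** By Lemma 12(1) and (3), the discounted optimal pair is unique and $S=\{(a_0,b_0)\}$.

**Theorem 3(c).** A solution of the barrier equations gives a calibration, and hence an $\varepsilon$-solution whose function has derivative $V_\varepsilon$. For $\varepsilon>0$, apply Lemma 12(1).

For $\varepsilon=0$, Lemma 8 gives $V_\varepsilon\to V_0$ uniformly, so $\int_0^xV_0=h(x)$ and $V_0=w'$. Two solutions with the same $h$ have the same $\lambda$: apply (8) for each to the other's reflection. Thus $\lambda=G$. The assertions about $C^*$ in §6 hold for every finite pair giving equality in (8). Uniqueness follows from Lemma 12(3).

**Theorem 2(c).** Here $\bar\varepsilon=\infty$, and $c_n$ is strongly convex with modulus $mn/(m+n)\to m$. Apply Lemma 8 to $c_n$ and let $n\to\infty$. Derivatives of convergent convex functions converge along points tending to a differentiability point of the limit. So, outside a countable set of $x$,
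$$h_\eta'\big(x-(\varepsilon-\eta)q_d/m\big)\le h'_\varepsilon(x)\le h_\eta'\big(x+(\varepsilon-\eta)q_u/m\big).$$
By Lemma 12(3), the barriers are the endpoints of the half-lines on which these derivatives equal $-q_u$ and $q_d$. This gives the stated bounds. The $O(\varepsilon)$ error then follows from (11).

For sharpness, take $c=mx^2/2$. If $X_t=t$, then $Y^b\equiv b$, so (1) and (2) give $b_\varepsilon=\varepsilon q_d/m$ for all $\varepsilon\ge0$. If $X_t=-t$, they give $a_\varepsilon=-\varepsilon q_u/m$. ∎

## 8. Proof of Proposition 5

**(a)** For $t\le T$ we have $|X_t|\le|x|+K(1+c(Z_t))+U_T+D_T$. Integrate over $[0,T]$ and take expectations.

**(b)** Take $X_t=t/k$, with optimal pair $(a_k,b_k)$. The control that jumps to $y$ and stays there costs $\ell(x-y)+(c(y)+q_d/k)/\varepsilon$. With $x=y=0$, this bounds the distance from $0$ to $[a_k,b_k]$. So a subsequence of the pairs converges to a pair $(a,b)$.

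Let $p$ be the projection onto $[a,b]$. Lemma 6(2) and Fatou's lemma give
$$c(p(x))+\varepsilon\ell(x-p(x))\le c(y)+\varepsilon\ell(x-y)\qquad\text{for all }x,y .$$
Put $s=\varepsilon q_d$. Taking $x\in[a,b]$, then $x$ large and positive, then $x$ large and negative, gives three facts.

- $c(x)\le c(y)+s(x-y)$ for $x\in[a,b]$ and $y<x$.
- If $b$ is finite, it minimises $c(y)-sy$.
- $a$ is at most every minimiser of $c$.

Suppose $c$ differs from its convex envelope $c^{**}$. On a component $(y_1,y_2)$ of $\{c>c^{**}\}$, the envelope is affine, with some slope $s_0$. By symmetry of the displayed inequality, we may assume $s_0\ge0$. Then $y_1$ is finite, $c(y_1)=c^{**}(y_1)$, and $c$ has a minimiser in $(-\infty,y_1]$. Hence $a\le y_1$.

Choose $q_d$ so that $s>s_0$. Either $b=\infty$ or $s\in\partial c^{**}(b)$, and in both cases $b\ge y_2$. Therefore $c(y)\le c(y_1)+s(y-y_1)$ on $(y_1,y_2)$. Letting $s\downarrow s_0$ gives $c\le c^{**}$ there, a contradiction. ∎
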